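# A short proof that entropy-stable singular shrinkers are cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhu's classification of entropy-stable singular self-shrinkers, in all dimensions and under the original hypotheses. Completing a square shows that entropy stability implies one sharp integral inequality. Testing that inequality with $|A|$ shows that the shrinker is a cylinder. Cones are treated by the same argument. We then deduce directly that the round sphere uniquely minimises entropy among closed hypersurfaces.

## 1. Introduction

For an integral $n$-varifold $V$ in $\mathbb R^{n+1}$ with weight measure $\mu_V$, put

$$\rho_{y,t}(x)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t},\qquad F_{y,t}(V)=\int\rho_{y,t}\,d\mu_V,\qquad \Lambda(V)=\sup_{y,\ t>0}F_{y,t}(V).$$

The number $\Lambda(V)$ is the *entropy*. Write $\rho=\rho_{0,1}$ and $F=F_{0,1}$. A *shrinker* is a nonzero integral varifold of finite entropy that is stationary for $F$, that is,

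$$\int\operatorname{div}_VY\,d\mu_V=\frac12\int\langle x^\perp,Y\rangle\,d\mu_V\qquad\text{for all }Y\in C^1_c. \tag{1}$$

A *generalised cylinder* is a rotation of $S^k(\sqrt{2k})\times\mathbb R^{n-k}$, where $0\le k\le n$. The case $k=0$ is a hyperplane.

A varifold satisfies the *$\alpha$-structural hypothesis* if near no point is its support a union of three or more embedded $C^{1,\alpha}$ hypersurfaces with boundary, meeting only along their common boundary.

**Theorem 1** (Zhu [Z1]). *Let $V$ be a shrinker with orientable regular part that satisfies the $\alpha$-structural hypothesis for some $\alpha\in(0,\frac12)$. If $\operatorname{spt}V$ is not a generalised cylinder, then $V$ is entropy-unstable: there is a normal variation $V_s$, fixing $\operatorname{sing}V$, with $\Lambda(V_s)<\Lambda(V)$ for all small $s\ne0$. It can be chosen as follows.*

*(a) If $V$ does not split off a line and is not a cone, $V_s$ is the normal graph of $sf$ for some $f\in C_c^\infty(\operatorname{reg}V)$.*

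*(b) If $V$ is a cone with link $W$ and does not split off a line, $V_s$ is the cone over the normal graph in $S^n$ of $sf$ for some $f\in C_c^\infty(\operatorname{reg}W)$.*

*(c) In general $V=V'\times\mathbb R^{n-k}$, where $V'$ does not split off a line, and $V_s=V'_s\times\mathbb R^{n-k}$ with $V_s'$ as in (a) or (b). In particular, if $V$ is a cone, the variation is homogeneous and fixes the singular set of the link.*

For a nonflat cone that splits off a line, the variation cannot also have compact support in the regular part of the link. Points of the line are singular and have density $\Lambda(V)$, so a variation vanishing near one of them cannot lower the entropy.

**Theorem 2** (Bernstein–Wang [BW] for $2\le n\le6$, Zhu [Z1] in general). *Every smooth closed embedded hypersurface $M\subset\mathbb R^{n+1}$ satisfies $\Lambda(M)\ge\Lambda(S^n)$, with equality if and only if $M$ is a round sphere.*

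### Previous proofs

Colding and Minicozzi [CM] proved Theorem 1 for smooth shrinkers, and for $n\le6$ when the singular set has locally finite $\mathcal H^{n-2}$ measure. Colding, Ilmanen, Minicozzi and White [CIMW] proved Theorem 2 for closed shrinkers and conjectured its extension to closed hypersurfaces. Other methods cover non-toral surfaces [KZ], smooth closed shrinkers [HW], and low dimensions [CCMS, CMS]. I know of no proof of either theorem in all dimensions other than Zhu's.

Zhu's proof of Theorem 1 passes through mean convexity. Its hardest step shows that Dirichlet eigenfunctions on large subdomains are almost orthogonal to the mean curvature. Singular mean convex shrinkers are then classified using Schoen–Simon–Yau estimates. Cones require separate variation formulas and the eigenvalue estimate of a companion paper [Z2]. Theorem 2 then follows from the theory of collapsed singularities in [BW].

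### What is new

The theorems are not new. The proof is simpler in four ways.

1. The sharp inequality (S) below follows from entropy stability by completing a square, with no information about the singular set. This replaces all the eigenfunction analysis.
2. Testing (S) with $|A|$ gives rigidity for cones and non-cones at once. We need no mean convex classification, no $L^4$ estimate, no maximum principle for varifolds, and nothing from [Z2].
3. Multiplying by a weighted line turns (S) into ordinary stability. The regularity theorem therefore applies as published, without adapting its proof.
4. For Theorem 2, we minimise over shrinkers whose flow can disappear while remaining unit-regular. Standard facts about Brakke flows then replace the theory in [BW].

Several ideas are borrowed. The Hessian of $F_{y,t}$ and the monotone paths in Section 3 come from [CM]; see [KZ] for varifolds. The test function $|A|$ is due to Simons [Ss]. Using stability a second time to handle a singular set of codimension four appears in [Z1]. The equality case of Kato's inequality is treated along the lines of [H2, CM]. The scheme of minimising, perturbing and flowing in Section 6 comes from [CIMW, BW].

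### Results quoted for Theorem 1

Besides basic varifold theory [Si] and the classical formulas (2) and (3) below, we use two theorems. Zhu's proof also depends on both.

- **Wickramasekera** [Wi, §18]. Consider a stationary integral $d$-varifold, $d\ge2$, in a smooth Riemannian $(d+1)$-manifold. Suppose that its regular part is two-sided and stable, and that it satisfies the $\alpha$-structural hypothesis for some $\alpha\in(0,\frac12)$. Then its singular set is empty if $d\le 6$, and has Hausdorff dimension at most $d-7$ otherwise.
- **Abresch–Langer** [AL]. The only simple closed shrinking curve in $\mathbb R^2$ is $S^1(\sqrt2)$.

## 2. Preliminaries

In Sections 2–5, $V$ is a shrinker with orientable regular part that satisfies the $\alpha$-structural hypothesis.

Finite entropy gives $\mu_V(B_r(p))\le Cr^n$ for all $p$ and $r$. The regular part is real analytic and has locally constant multiplicity. With unit normal $\nu$, shape operator $A=D\nu$ and $H=\operatorname{tr}A$, it satisfies

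$$H=\tfrac12\langle x,\nu\rangle,\qquad \nabla H=\tfrac12Ax^T .$$

**Symmetries.** Suppose $v\ne0$ is a constant vector and $v^\perp=0$ almost everywhere. Taking $Y=\varphi v$ in (1) gives $\int D_v\varphi\,d\mu_V=0$, so $V$ splits off the line $\mathbb Rv$. Likewise, if $x^\perp=0$ almost everywhere, then $Y=\varphi x$ gives $\int(n\varphi+\langle x,D\varphi\rangle)\,d\mu_V=0$, so $V$ is a cone. Both statements hold for every shrinker.

**Products.** A varifold $W$ of positive dimension satisfies the $\alpha$-structural hypothesis if and only if $W\times\mathbb R$ does. A forbidden configuration in $W$ clearly gives one in the product.

Conversely, the edge of a forbidden configuration in $W\times\mathbb R$ is locally the set where the support is not a $C^1$ hypersurface. So the edge, and then each sheet, is locally invariant under vertical translation. A horizontal slice is therefore transverse to the edge and the sheets, and gives a forbidden configuration in $W$.

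The link of a cone also inherits the hypothesis, since the punctured cone is diffeomorphic to the product of the link with a line.

**Two settings.** We work with an $m$-varifold $W$ in a manifold $N$, stationary for the weighted area $\int w\,d\mu_W$. There are two cases, each with constants $b$ and $c$.

| Case | $N$ | $W$ | $m$ | $w$ | $b$ | $c$ |
|---|---|---|---|---|---|---|
| I: $V$ is not a cone | $\mathbb R^{n+1}$ | $V$ | $n$ | $\rho$ | $1/2$ | $1/2$ |
| II: $V$ is a cone and $n\ge2$ | $S^n$ | the link | $n-1$ | $1$ | $n-1$ | $1$ |

Let $\Sigma=\operatorname{reg}W$, let $A$ be its shape operator in $N$, and let $\sigma$ be the finite measure $w\mu_W$ on $\Sigma$. For a normal speed $f\in C_c^\infty(\Sigma)$, the second variation of weighted area is

$$\int\big(|\nabla f|^2-(|A|^2+b)f^2\big)\,d\sigma. \tag{2}$$

Simons' identity reads

$$\Delta A+\nabla_{\nabla\log w}A=(b-|A|^2)A. \tag{3}$$

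For these local formulas see [CM, §4 and Lemma 10.8] in case I and [Ss] in case II.

The proof is a dichotomy according to whether the following inequality holds:

$$\int|A|^2f^2\,d\sigma\le\int\big(|\nabla f|^2+cf^2\big)\,d\sigma\qquad\text{for all }f\in C^\infty_c(\Sigma). \tag{S}$$

## 3. If (S) fails, the entropy can be lowered

**Proposition 3.** *Suppose that $V$ does not split off a line and that $f$ violates (S). Let $V_s$ be the normal graph of $sf$ in case I, and the cone over that graph in case II. Then $\Lambda(V_s)<\Lambda(V)$ for all small $s\ne0$.*

*Proof.* Extend $f\nu$ parallel along short normal geodesics in $N$, and cut it off. In case II, extend further to $\mathbb R^{n+1}$, homogeneously of degree one. This gives a Lipschitz field $X$ whose flow $\Phi_s$ satisfies $V_s=(\Phi_s)_\#V$ for small $s$. Put

$$G(s,y,t)=F_{y,t}(V_s).$$

The area formula and Gaussian decay show that $G$ is smooth.

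**Step 1: first derivatives.** The first variation of $F_{y,t}$ at $V$ along a field $Y$ is

$$\int\Big(\operatorname{div}_VY-\frac{\langle x-y,Y\rangle}{2t}\Big)\rho_{y,t}\,d\mu_V=\frac1{2t}\int\big\langle Y,((t-1)x+y)^\perp\big\rangle\rho_{y,t}\,d\mu_V. \tag{4}$$

The equality is (1) applied to $\rho_{y,t}Y$. By approximation it holds for Lipschitz fields that are smooth away from the origin.

The derivative of $G$ at $(0,y,t)$ in the direction $(\tau,v,a)$ is (4) with

$$Y=\tau X-v-\frac a{2t}(x-y).$$

In particular, $(0,0,1)$ is a critical point of $G$. Moreover, along the path $y=rv$, $t=1+ar^2$, with $r\ge0$ and $t>0$,

$$\frac d{dr}F_{rv,\,1+ar^2}(V)=-\frac r{2t^2}\int|(v+arx)^\perp|^2\rho_{y,t}\,d\mu_V\le0. \tag{5}$$

These paths reach every $(y,t)$, so $\Lambda(V)=F(V)$. This identity and (5) use only (1), so they hold for every shrinker.

**Step 2: the Hessian.** For vector fields write

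$$(Y,Y')=\int\langle Y^\perp,Y'^\perp\rangle\rho\,d\mu_V,\qquad\|Y\|^2=(Y,Y).$$

Differentiating (4) with respect to $y$ and $t$ at the critical point gives

$$\partial_{(0,v,a)}\partial_sG=\tfrac12(X,ax+v),\qquad \partial_{(0,v',a')}\partial_{(0,v,a)}G=-\tfrac12\big(\tfrac a2x+v,\ a'x+v'\big).$$

The second expression must be symmetric in $(v,a)$ and $(v',a')$. This forces $(x,v)=0$ for every constant vector $v$. With $Q=\partial_s^2G(0,0,1)$, the Hessian in the direction $(\tau,v,a)$ is therefore

$$\tau^2Q+\tau(X,ax+v)-\tfrac14a^2\|x\|^2-\tfrac12\|v\|^2. \tag{6}$$

Since $V$ does not split off a line, $\|v\|>0$ whenever $v\ne0$.

*Case I.* Here also $\|x\|>0$. Using $(x,v)=0$, rewrite (6) as

$$\tau^2\big(Q+\|X\|^2\big)-\big\|\tau X-\tfrac12(ax+v)\big\|^2-\tfrac14\|v\|^2 .$$

By (2) and the choice of $f$,

$$Q+\|X\|^2=\int\big(|\nabla f|^2+\tfrac12f^2-|A|^2f^2\big)\,d\sigma<0 .$$

So the Hessian is negative definite.

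*Case II.* Each $V_s$ is a cone, so $G(s,y,t)=G(s,y/\sqrt t,1)$. We may thus fix $t=1$ and $a=0$. Then (6) equals

$$\tau^2\big(Q+\tfrac12\|X\|^2\big)-\tfrac12\|\tau X-v\|^2.$$

Let $\beta=(4\pi)^{-n/2}\int_0^\infty r^{n-1}e^{-r^2/4}\,dr$. In polar coordinates, $Q$ is $\beta$ times (2), and $\|X\|^2=2n\beta\int f^2\,d\sigma$. Hence

$$Q+\tfrac12\|X\|^2=\beta\int\big(|\nabla f|^2+f^2-|A|^2f^2\big)\,d\sigma<0 .$$

So the Hessian in $(s,y)$ is negative definite.

**Step 3: all centres and scales.** Let $p$ range over all pairs $(y,t)$ in case I, and over all pairs $(y,1)$ in case II. Then $\Lambda(V_s)=\sup_pG(s,p)$. Put $o=(0,1)$. By Step 2 there is $\delta\in(0,\frac14)$ such that

$$G(s,p)<F(V)\quad\text{if }|s|\le\delta,\quad |p-o|\le2\delta,\quad (s,p)\ne(0,o). \tag{7}$$

By (5) and (7),

$$\theta:=\sup_{|p-o|\ge\delta}G(0,p)=\max_{|p-o|=\delta}G(0,p)<F(V).$$

The map $\Phi_s$ is bi-Lipschitz with constant $\ell=e^{|s|\operatorname{Lip}X}$. Its tangential Jacobian is at most $\ell^n$, and $|\Phi_s(x)-y|\ge\ell^{-1}|x-\Phi_{-s}(y)|$. Therefore

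$$F_{y,t}(V_s)\le\ell^{2n}F_{\Phi_{-s}(y),\,\ell^2t}(V).$$

In other words, $G(s,p)\le\ell^{2n}G(0,\Psi_s(p))$, where $\Psi_s(y,t)=(\Phi_{-s}(y),\ell^2t)$ in case I and $\Psi_s(y,1)=(\Phi_{-s}(y)/\ell,1)$ in case II.

As $s\to0$, the maps $\Psi_s^{-1}$ converge locally uniformly to the identity. So for small $s$, the condition $|p-o|>2\delta$ implies $|\Psi_s(p)-o|\ge\delta$, and hence

$$G(s,p)\le\ell^{2n}\theta<F(V).$$

The remaining $p$ form a compact set on which (7) applies. Thus $\Lambda(V_s)<F(V)=\Lambda(V)$ for small $s\neq0$. ∎

## 4. If (S) holds, the shrinker is a cylinder

Throughout this section we assume (S). By approximation it holds for all compactly supported Lipschitz functions on $\Sigma$.

**Lemma 4.** *The set $\operatorname{sing}W$ is empty if $m\le5$, and has dimension at most $m-6$ otherwise.*

*Proof.* Put $\kappa=\sqrt{b+c}$ and let $z$ be the coordinate on $\mathbb R$. The varifold $W\times\mathbb R$ in $N\times\mathbb R$ is stationary for area weighted by $we^{2\kappa z}$. Indeed, horizontal fields contribute zero on each slice, and a vertical field $\varphi\partial_z$ contributes the integral of $w\,\partial_z(\varphi e^{2\kappa z})$, which vanishes.

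Its second variation is

$$\iint\big(|\nabla^\Sigma f|^2+f_z^2-(|A|^2+b)f^2\big)e^{2\kappa z}\,d\sigma\,dz .$$

With $h=e^{\kappa z}f$ we have

$$\int f_z^2e^{2\kappa z}\,dz=\int(h_z^2+\kappa^2h^2)\,dz\ge(b+c)\int f^2e^{2\kappa z}\,dz.$$

By (S) on each slice, the second variation is nonnegative.

This weighted area is ordinary area for the metric $(we^{2\kappa z})^{2/(m+1)}(g_N+dz^2)$. By Section 2, $W\times\mathbb R$ satisfies the $\alpha$-structural hypothesis. Now apply Wickramasekera's theorem with $d=m+1$. ∎

In particular, $\mathcal H^{n-1}(\operatorname{sing}V)=0$ in both cases.

**Lemma 5.** *In case I, the tensor $A/|A|$ is parallel wherever $A\ne0$. In case II, $A\equiv0$.*

*Proof.* **Cutoffs.** For each $j$, use Lemma 4 to cover $\operatorname{sing}W\cap\overline B_{j+1}(0)$ by finitely many Euclidean balls $B_{r_i}(p_i)$, centred on that set, with $r_i<1/j$ and $\sum_i r_i^{m-4}<1/j$. Take no balls if the set is empty. Define

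$$\eta_j=\min\Big\{1,\ (j+1-|x|)_+,\ \min_i\big(|x-p_i|/r_i-1\big)_+\Big\}.$$

These functions are Lipschitz and compactly supported in $\Sigma$, and they tend to $1$ pointwise on $\Sigma$.

Suppose $\omega$ is a finite measure on $\Sigma$ with $\omega(B_r(p))\le Cr^{m-2}$ for all $p$ and all $r\le2$, and is absolutely continuous with respect to $\sigma$. Then

$$\int|\nabla\eta_j|^2\,d\omega\le\omega(\{|x|\ge j\})+\sum_ir_i^{-2}\,\omega(B_{2r_i}(p_i))\longrightarrow0. \tag{8}$$

First take $\omega=\sigma$. Apply (S) to $\eta_jf$, and use (8) and Fatou's lemma. This shows that (S) holds for every bounded Lipschitz function $f$ on $\mathbb R^{n+1}$.

Taking $f=1$ shows that the measure $|A|^2\sigma$ is finite. Taking for $f$ a standard cutoff between $B_r(p)$ and $B_{2r}(p)$ gives $\int_{B_r(p)}|A|^2\,d\sigma\le Cr^{m-2}$ for $r\le2$. So (8) also holds for $\omega=|A|^2\sigma$.

**The test function.** Write $u=|A|$, which is locally Lipschitz, and $\eta=\eta_j$. Pair (3) with $\eta^2A$ and integrate by parts:

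$$\int\big(\eta^2|\nabla A|^2+2\eta u\langle\nabla\eta,\nabla u\rangle+b\eta^2u^2\big)\,d\sigma=\int\eta^2u^4\,d\sigma .$$

By (S) with $f=\eta u$, the right side is at most

$$\int\big(\eta^2|\nabla u|^2+2\eta u\langle\nabla\eta,\nabla u\rangle+u^2|\nabla\eta|^2+c\eta^2u^2\big)\,d\sigma.$$

The cross terms cancel, leaving

$$\int\eta_j^2\big(|\nabla A|^2-|\nabla u|^2+(b-c)u^2\big)\,d\sigma\le\int|A|^2|\nabla\eta_j|^2\,d\sigma\longrightarrow0 .$$

We have $|\nabla u|\le|\nabla A|$ and $b\ge c$, so the bracket on the left vanishes almost everywhere. Where $u>0$,

$$|\nabla A|^2-|\nabla u|^2=u^2|\nabla(A/u)|^2 .$$

This proves case I. In case II with $n\ge3$ we have $b>c$, so $u=0$. In case II with $n=2$, $\Sigma$ consists of geodesics, so again $A=0$. ∎

**Proposition 6.** *The support of $V$ is a generalised cylinder.*

*Proof.* We now work on $\operatorname{reg}V\subset\mathbb R^{n+1}$ in both cases. Let $\Sigma_0$ be a connected component of $\operatorname{reg}V$.

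**The local model.** If $A\equiv0$ on $\Sigma_0$, as happens in case II, then $\Sigma_0$ lies in a hyperplane. This hyperplane contains the origin because $H=0$.

Otherwise, on a small connected open set we have $A=u\hat A$, with $u>0$ and $\hat A$ parallel. The distribution $E=\ker\hat A$ is parallel and is annihilated by $A$, so it is a fixed subspace of $\mathbb R^{n+1}$. Thus an open piece of $\Sigma_0$ lies in $M\times E$, where $M^k\subset E^\perp$ satisfies the shrinker equation and has invertible shape operator.

If $k\ge2$, the Codazzi equation on $M$ reads $du(v)\hat Av'=du(v')\hat Av$. Taking $v$ and $v'$ independent gives $du=0$. Then $H$ is constant, so $Ax^T=2\nabla H=0$ and $x^T=0$ on $M$. Hence $M$ lies in a sphere about the origin, whose radius must be $\sqrt{2k}$.

If $k=1$, then $M$ is an arc of a unit-speed solution $\gamma:\mathbb R\to\mathbb R^2$ of the analytic ODE $\gamma''=-\frac12\gamma^\perp$.

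**Continuation.** In each case we have a connected analytic immersed hypersurface $\iota:Z\to\mathbb R^{n+1}$ that shares an open piece with $\Sigma_0$. It is either a generalised cylinder or $\gamma\times E$.

Removing a closed $\mathcal H^{n-1}$-null set does not disconnect a connected $n$-manifold. So $Z^*=Z\setminus\iota^{-1}(\operatorname{sing}V)$ is connected and dense in $Z$. The points of $Z^*$ that have a neighbourhood mapped into $\Sigma_0$ form a nonempty open set. By analyticity this set is also closed in $Z^*$. Hence

$$\iota(Z^*)\subset\Sigma_0,\qquad\iota(Z)\subset\operatorname{spt}V.$$

Suppose $k=1$. The equation $\nabla H=\frac12Ax^T$ gives $|H|=Ce^{|\gamma|^2/4}$ with $C>0$. Since $|H|\le|\gamma|/2$, the curve is bounded. It cannot be injective, because $V$ has locally finite mass. It has no transverse self-crossing, because that would put an $(n-1)$-plane in $\operatorname{sing}V$. By uniqueness for the ODE, it therefore traces a simple closed curve. By Abresch–Langer, this is $S^1(\sqrt2)$.

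Thus we may always take $Z$ to be a generalised cylinder. The set $Z\setminus\operatorname{sing}V$ is open and closed in $\Sigma_0$, so it equals $\Sigma_0$.

**There is only one component.** Suppose two components give different cylinders $Z$ and $Z'$. Then $Z\cap Z'\subset\operatorname{sing}V$, so this intersection disconnects neither of them. Each therefore lies on one side of the other. This is impossible for two hyperplanes through the origin.

Otherwise, write

$$Z=\{|Px|^2=2k\},\qquad Z'=\{|P'x|^2=2l\},\qquad k\ge\max(l,1),$$

where $P\ne P'$ are orthogonal projections of ranks $k+1$ and $l+1$. Since $\ker P'\not\subset\ker P$, the function $|Px|^2$ is unbounded on $Z'$. On the other hand, $|Px|^2<2k$ at some point of $Z'\cap\operatorname{im}P'$. Any point will do if $l<k$, and any point outside $\operatorname{im}P$ will do if $l=k$. So $Z'$ meets both sides of $Z$, a contradiction.

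Since $\operatorname{reg}V$ is dense in $\operatorname{spt}V$, the proposition follows. ∎

## 5. Proof of Theorem 1

After a rotation, write $V=V'\times\mathbb R^{n-k}$, where $V'$ does not split off a line. We have $k\ge1$, since otherwise (1) shows that $\operatorname{spt}V$ is a hyperplane through the origin. The factor $V'$ inherits all the hypotheses, and taking a product with $\mathbb R^{n-k}$ preserves entropy. So it suffices to treat $V=V'$.

A one-dimensional stationary cone satisfying the $\alpha$-structural hypothesis has at most two rays. It is then a multiple of a line, and so it splits. We are therefore in case I or case II.

Since $\operatorname{spt}V$ is not a generalised cylinder, Proposition 6 shows that some $f$ violates (S). Proposition 3 gives the required variation. ∎

**Remark.** The formal definition of a normal variation in [Z1] asks for a time-independent generating field that is $C^2$ off the singular set and stays normal to $V_s$. This can be arranged as follows.

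We may assume $f=h^4$ with $h\in C_c^\infty(\Sigma)$. Indeed, if $\zeta\in C_c^\infty(\Sigma)$ equals $1$ on $\operatorname{spt}f$, then $\zeta^4\sqrt{f^2+\varepsilon}$ has this form and still violates (S) for small $\varepsilon$.

Let $z$ be the signed distance from $\Sigma$ in $N$, and extend $f$ to be independent of $z$. Choose a narrow cutoff $\chi$, and a nonnegative $\psi\in C_c^\infty(\mathbb R)$ with $\psi(s)=s^2$ near $0$. Consider

$$\chi(z)\,\frac{f\partial_z-zDf}{1+\psi(z/f)|Df|^2},$$

extended by zero where $f=0$. This field is $C^2$, because it differs from the smooth field $\chi(z)(f\partial_z-zDf)$ by a term whose derivatives of order $j\le2$ are $O(|h|^{10-4j})$. Where $z/f$ is small, it equals $D(z/f)/|D(z/f)|^2$. So it is normal to the graphs $z=sf$ and generates them.

## 6. Proof of Theorem 2

Put $\Lambda_k=\Lambda(S^k)$. Stone [St] computed that $2>\Lambda_1>\frac32>\Lambda_2>\Lambda_3>\dots>1$.

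### Standard facts about Brakke flows

All flows $\{\mu_t\}$ below are integral Brakke flows of bounded entropy. By Huisken's monotonicity formula [H1, I2], $F_{y,T-t}(\mu_t)$ is nonincreasing for $t<T$. Its limit as $t\uparrow T$ is the Gaussian density $\Theta(y,T)$.

A flow is *unit-regular* if it is smooth in a full spacetime neighbourhood, past and future, of each point of density one. In particular, a multiplicity-one plane cannot suddenly disappear in such a flow. We use three facts.

- **Compactness** [I1, 7.1], [W2], [SW, Theorem 4.2]. A sequence of unit-regular flows with locally uniform mass bounds has a subsequence that converges, at every time, to a unit-regular flow.
- **Tangent flows** [I2, W1]. At each point of the spacetime support after the initial time, $\Theta\ge1$. Parabolic blow-ups there subconverge to a flow that equals $\sqrt{-t}\,V$ for $t<0$, where $V$ is a shrinker with $F(V)=\Theta$.
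- **Existence** [I1, 8.1], [W2]. Let $T$ be a nonzero compactly supported integral $k$-cycle in $\mathbb R^{k+1}$, where $k\ge1$. Elliptic regularisation gives a unit-regular flow starting from the mass measure of $T$, with $\mu_t\ne0$ for some $t>0$. Its spacetime support is compact, by comparison with a shrinking sphere.

### The inequality

For $n=1$, each component of $M$ shrinks to a round point [GH, G], and monotonicity gives the inequality. Assume from now on that $n\ge2$.

Let $\mathcal E$ be the set of shrinkers $V$ in $\mathbb R^{n+1}$ for which some unit-regular flow equals $\sqrt{-t}\,V$ for $t<0$ and vanishes for $t>0$. It contains $S^n(\sqrt{2n})$. Since $F=\Lambda\ge1$ on shrinkers,

$$1\le\lambda:=\inf_{\mathcal E}F\le\Lambda_n<\tfrac32 .$$

**Step 1. Every nonzero compactly supported integral $k$-cycle $T$ in $\mathbb R^{k+1}$, with $1\le k\le n$, has $\Lambda(T)\ge\lambda$.**

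Flow $T$, and choose a point $(y,t_*)$ of the spacetime support with $t_*$ maximal. Then $t_*>0$. A tangent flow at this point is unit-regular and vanishes at positive times. Its product with $\mathbb R^{n-k}$ gives an element of $\mathcal E$. Hence

$$\lambda\le\Theta(y,t_*)\le F_{y,t_*}(T)\le\Lambda(T).$$

It remains to show that $\lambda\ge\Lambda_n$.

**Step 2. The infimum is attained by a product $V'\times\mathbb R^{n-k}$ with $V'$ compactly supported and $k\ge1$.**

A minimising sequence subconverges to an element of $\mathcal E$, by compactness for integral varifolds and for unit-regular flows. Uniform volume growth shows that $F$ passes to the limit.

Among all minimisers and their rotations, choose $V=V'\times\mathbb R^{n-k}$ with $k$ least. If $k=0$, then $V$ is a plane of multiplicity one, since $\lambda<2$. Such a plane is not in $\mathcal E$, so $k\ge1$.

Suppose that $x_i\in\operatorname{spt}V'\times\{0\}$, with $|x_i|\to\infty$ and $x_i/|x_i|\to y$. The points $(x_i/|x_i|,-|x_i|^{-2})$ lie in the spacetime support of the flow of $V$, and hence so does $(y,0)$. A tangent flow at $(y,0)$ gives a shrinker $\hat V\in\mathcal E$. By self-similarity,

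$$\hat V=\lim_i\,(V-r_iy)\qquad\text{for some }r_i\to\infty .$$

By (5), the function $r\mapsto F_{ry,1}(V)$ is nonincreasing for $r\ge0$. Hence

$$F_{ry,1}(\hat V)=\lim_iF_{(r_i+r)y,1}(V)$$

is independent of $r$ and is at most $\lambda$. So $\hat V$ is a minimiser. Applying (5) to $\hat V$ gives $y^\perp=0$ almost everywhere on $\hat V$. Thus $\hat V$ splits off $\mathbb Ry$ as well as $\mathbb R^{n-k}$, contradicting the choice of $k$.

**Step 3. The factor $V'$ is orientable, satisfies the $\alpha$-structural hypothesis, and is the varifold of an integral cycle.**

All densities of $V'$ are at most $\Lambda(V')=\lambda<\frac32$. A tangent cone invariant under a $(k-1)$-dimensional subspace is a union of half-planes, each contributing $\frac12$ to the density. By stationarity it must be a multiplicity-one plane, and then the point is regular by Allard's theorem [Si].

By the standard stratification theorem [W1], the points with no such tangent cone form a set of dimension at most $k-2$, which is empty if $k=1$. So $\mathcal H^{k-1}(\operatorname{sing}V')=0$. This implies the $\alpha$-structural hypothesis.

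It also implies that almost every translate of a smooth $2$-disc misses $\operatorname{sing}V'$. Hence $\mathbb R^{k+1}\setminus\operatorname{sing}V'$ is simply connected. The hypersurface $\operatorname{reg}V'$ is properly embedded in this set, so it is orientable.

Choose an orientation, and let $T'$ be the resulting current. Construct cutoffs $\eta_j$ as in Lemma 5, now from covers with $\sum_i r_i^{k-1}\to0$. Then $\int|\nabla\eta_j|\,d\mu_{V'}\to0$. For every smooth $(k-1)$-form $\xi$, Stokes' theorem gives

$$T'(d\xi)=\lim_jT'(\eta_j\,d\xi)=-\lim_jT'(d\eta_j\wedge\xi)=0 .$$

So $T'$ is a cycle.

**Step 4. Conclusion.**

Being compactly supported, $V'$ is not a cone and does not split off a line. If its support were not $S^k(\sqrt{2k})$, Theorem 1(a) would give a diffeomorphism $\Phi$ with $\Lambda(\Phi_\#T')<\lambda$. This contradicts Step 1. Therefore $\lambda\ge\Lambda_k\ge\Lambda_n$, and Step 1 gives $\Lambda(M)\ge\Lambda_n$.

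### The equality case

Let $n\ge1$ and suppose that $\Lambda(M)=\Lambda_n$. Let $M_\varepsilon$ be the smooth mean curvature flow of $M$ at a small time $\varepsilon>0$. We have just shown that $\Lambda(M_\varepsilon)\ge\Lambda_n>1$.

Since $M_\varepsilon$ is smooth and closed, $F_{y,t}(M_\varepsilon)\to0$ as $|y|+t\to\infty$, and $\sup_yF_{y,t}(M_\varepsilon)\to1$ as $t\to0$. So its entropy is attained at some $(y,t)$, and

$$\Lambda_n\le F_{y,t}(M_\varepsilon)\le F_{y,t+\varepsilon}(M)\le\Lambda_n .$$

Equality in the monotonicity formula shows that $M$ is a shrinker after a translation and a dilation. If $M$ were not round, Theorem 1(a) would give a closed embedded hypersurface with entropy below $\Lambda_n$, which is impossible. Conversely, every round sphere has entropy $\Lambda_n$, because entropy is invariant under translations and dilations. ∎

## References

[AL] U. Abresch and J. Langer, The normalized curve shortening flow and homothetic solutions, *J. Differential Geom.* 23 (1986).

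[BW] J. Bernstein and L. Wang, A sharp lower bound for the entropy of closed hypersurfaces up to dimension six, *Invent. Math.* 206 (2016).

[CCMS] O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, Mean curvature flow with generic low-entropy initial data, arXiv:2102.11978.

[CMS] O. Chodosh, C. Mantoulidis and F. Schulze, Mean curvature flow with generic low-entropy initial data II, arXiv:2309.03856.

[CIMW] T. H. Colding, T. Ilmanen, W. P. Minicozzi II and B. White, The round sphere minimizes entropy among closed self-shrinkers, *J. Differential Geom.* 95 (2013).

[CM] T. H. Colding and W. P. Minicozzi II, Generic mean curvature flow I; generic singularities, *Ann. of Math.* 175 (2012).

[GH] M. Gage and R. Hamilton, The heat equation shrinking convex plane curves, *J. Differential Geom.* 23 (1986).

[G] M. Grayson, The heat equation shrinks embedded plane curves to round points, *J. Differential Geom.* 26 (1987).

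[HW] O. Hershkovits and B. White, Sharp entropy bounds for self-shrinkers in mean curvature flow, *Geom. Topol.* 23 (2019).

[H1] G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, *J. Differential Geom.* 31 (1990).

[H2] G. Huisken, Local and global behaviour of hypersurfaces moving by mean curvature, *Proc. Sympos. Pure Math.* 54 (1993).

[I1] T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, *Mem. Amer. Math. Soc.* 108 (1994), no. 520.

[I2] T. Ilmanen, Singularities of mean curvature flow of surfaces, preprint (1995).

[KZ] D. Ketover and X. Zhou, Entropy of closed surfaces and min-max theory, *J. Differential Geom.* 110 (2018).

[SW] F. Schulze and B. White, A local regularity theorem for mean curvature flow with triple edges, *J. Reine Angew. Math.* 758 (2020).

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

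[Ss] J. Simons, Minimal varieties in Riemannian manifolds, *Ann. of Math.* 88 (1968).

[St] A. Stone, A density function and the structure of singularities of the mean curvature flow, *Calc. Var. Partial Differential Equations* 2 (1994).

[W1] B. White, Stratification of minimal surfaces, mean curvature flows, and harmonic maps, *J. Reine Angew. Math.* 488 (1997).

[W2] B. White, A local regularity theorem for mean curvature flow, *Ann. of Math.* 161 (2005).

[Wi] N. Wickramasekera, A general regularity theory for stable codimension 1 integral varifolds, *Ann. of Math.* 179 (2014).

[Z1] J. J. Zhu, On the entropy of closed hypersurfaces and singular self-shrinkers, *J. Differential Geom.* 114 (2020); arXiv:1607.07760.

[Z2] J. J. Zhu, First stability eigenvalue of singular minimal hypersurfaces in spheres, arXiv:1610.04816.
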